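\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\push}{\mathsf{P}}

\title{The push number of the torus puzzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $m\times n$ torus puzzle, a move rotates one row or one column of an array of labeled tiles by one step. The push number is the number of moves needed to solve the hardest solvable position. It was known to be $\Omega(mn)$ and $O(mn\log\max\{m,n\})$. Closing the gap left by Caporrella and Leucci, we prove that it is $\Theta(mn)$, even if rows may only move right and columns may only move down. We also determine the leading constant for square boards: the push number of the $n\times n$ puzzle is $(2+o(1))n^2$, and almost every solvable position needs this many moves.
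\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

In this paper $m,n\geq 2$ are integers, logarithms are to base $2$, and products of permutations are read from left to right. The following puzzle was analyzed by Amano et al.\ in \cite{amano}.

\begin{definition}
The \emph{$m\times n$ torus puzzle} has one tile on each position of $\Z_m\times\Z_n$. The permutation $r_i$ sends $(i,j)$ to $(i,j+1)$ for every $j$ and fixes the other rows. The permutation $c_j$ sends $(i,j)$ to $(i+1,j)$ for every $i$ and fixes the other columns. We call $r_i^{\pm1}$ and $c_j^{\pm1}$ \emph{moves}, and we call $r_i$ and $c_j$ \emph{forward moves}.

Let $G$ be the group generated by the moves. For $\pi\in G$, let $\|\pi\|$ be the least number of moves with product $\pi$. The \emph{push number} is
\[
\push(m,n)=\max_{\pi\in G}\|\pi\|.
\]
\end{definition}

One can picture a tray of tiles in which any row or column can be pushed along by one place, with the tile that falls off one end reappearing at the other. The puzzle is also known as Loopover. The group $G$ is alternating when $m$ and $n$ are both odd and symmetric otherwise, and $\push(m,n)$ is the diameter of its Cayley graph, or ``God's number.''

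For a permutation puzzle, one usually asks first which positions are solvable and then how long a solution must be. For sliding puzzles on graphs, see \cite{wilson} and \cite{kms}, respectively. For the $n\times n\times n$ Rubik's cube, the diameter was determined up to a constant factor in \cite{demaine}. This paper concerns the second question.

Amano et al.\ \cite{amano} showed that the diameter of the torus puzzle is $\Theta(mn)$ if a rotation by any amount counts as one move. This places the push number between $\Omega(mn)$ and $O(mn\max\{m,n\})$. Recently, Caporrella and Leucci \cite{cl} lowered the upper bound to $O(mn\log\max\{m,n\})$, leaving a logarithmic gap. We remove this gap, and for square boards we find the leading constant.

\begin{theorem}\label{thm_main}
The following hold:
\begin{enumerate}
\item $\push(m,n)=\Theta(mn)$, uniformly for all $m,n\geq2$.
\item If $m\leq n$ and $m\to\infty$, then with $\mu=\log m/\log n$,
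\[
\left(\frac{3+\mu}{2}-o(1)\right)mn\leq \push(m,n)\leq(2+o(1))mn.
\]
\item $\push(n,n)=(2+o(1))n^2$. Moreover, all but an $o(1)$ fraction of the elements $\pi\in G$ satisfy $\|\pi\|=(2+o(1))n^2$.
\end{enumerate}
\end{theorem}

Part (2) determines the leading constant whenever $\log m/\log n\to1$. For longer and thinner boards we only locate it between $3/2$ and $2$. We split Theorem~\ref{thm_main} into three statements. The first collects the lower bounds, which come from counting.

\begin{theorem}\label{thm_lower}
We have $\push(m,n)=\Omega(mn)$, and the lower bound in part (2) of Theorem~\ref{thm_main} holds. If $m=n$, then all but an $o(1)$ fraction of the elements of $G$ have length at least $(2-o(1))n^2$.
\end{theorem}

The second gives the order of magnitude for every board, using only forward moves.

\begin{theorem}\label{thm_linear}
Every element of $G$ is a product of at most $21mn$ forward moves.
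\end{theorem}

The third gives the constant.

\begin{theorem}\label{thm_sharp}
If $\min\{m,n\}\to\infty$, then $\push(m,n)\leq(2+o(1))mn$.
\end{theorem}

Theorem~\ref{thm_sharp} leaves almost no room for waste. On a square board there are $4n$ moves and about $2n^2\log n$ bits to specify, so nearly every move has to carry nearly $\log n$ bits. At the same time, $\Omega(n^2)$ moves are needed just to carry the tiles across the board. We make the same moves do both jobs. While rows slide along to transport their tiles, a single column oscillates across them, and the moment at which each row moves determines the exact row in which one tile ends up. A four-move gadget, applied in many places at once, lets us rearrange the tiles within small cells at negligible cost. We give up on a small fraction of the tiles, treat them as interchangeable fillers, and repair them at the end.

Several ingredients are borrowed. Ferrying tiles along one line is a familiar way to solve this puzzle. The column--row--column decomposition is standard in routing (see \cite{acg}). Applying a gadget to many places at once to save a logarithm is the idea of Demaine et al.\ \cite{demaine}, and the underlying covering of a matrix by rectangles goes back to Lupanov \cite{lupanov}. Routing through a random intermediate point is due to Valiant and Brebner \cite{vb}.

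In Section~\ref{sec_prelim}, we collect some basic tools and prove Theorem~\ref{thm_lower}. In Section~\ref{sec_conveyor}, we introduce conveyors and prove Theorem~\ref{thm_linear}. Section~\ref{sec_sparse} treats permutations that move few tiles. In Section~\ref{sec_sharp}, we prove Theorem~\ref{thm_sharp} assuming a scheduling result, which is established in Section~\ref{sec_schedule}. Section~\ref{sec_conclusion} lists some open questions.

\section{Preliminaries}\label{sec_prelim}

Implied constants are absolute unless a subscript indicates otherwise. We use the following classical facts:
\begin{itemize}
\item The edges of a bipartite multigraph of maximum degree at most $\Delta$ can be properly colored with $\Delta$ colors (K\H{o}nig \cite{konig}).
\item Every even permutation of a finite set is a commutator of two permutations of that set (Ore \cite{ore}).
\item Every permutation is a product of two involutions (possibly trivial) that preserve each of its cycles.
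\item A family of $3$-cycles whose supports form a connected hypergraph generates the alternating group on the union of the supports.
\end{itemize}

Call a permutation \emph{vertical} if it preserves every column and \emph{horizontal} if it preserves every row.

\begin{lemma}[cf.\ \cite{acg}]\label{lem_three_steps}
Let $R$ be a set of rows, $Q$ a set of columns, $S\subseteq R\times Q$, and $f:S\to R\times Q$ an injection. There are permutations $V_1,H,V_2$ of $R\times Q$, each moving at most $2|S|$ positions, such that $V_1$ and $V_2$ are vertical, $H$ is horizontal, and $V_1HV_2$ agrees with $f$ on $S$.
\end{lemma}
\begin{proof}
Form a bipartite multigraph on two copies of $Q$, with an edge from the column of $p$ to the column of $f(p)$ for each $p\in S$. Its degrees are at most $|R|$, so it has a proper edge coloring by $R$. Send the tile at $p$ vertically to the row given by its color, then horizontally to the column of $f(p)$, and then vertically to $f(p)$. Each of these three maps is injective. Within each column or row, extend it to a permutation of the union of its domain and range.
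\end{proof}

An \emph{elbow} is a $3$-cycle on three positions of a $2\times2$ square. For sets $I$ of rows and $J$ of columns, write $r_I=\prod_{i\in I}r_i$ and $c_J=\prod_{j\in J}c_j$.

\begin{lemma}\label{lem_elbow}
If no two rows of $I$ and no two columns of $J$ are adjacent, then $r_Ic_Jr_I^{-1}c_J^{-1}$ is the product of the disjoint elbows
\[
(i,j-1)\mapsto(i,j)\mapsto(i-1,j)\mapsto(i,j-1),\qquad (i,j)\in I\times J.
\]
\end{lemma}
\begin{proof}
Following the three listed tiles through the four steps gives the stated images. Any other tile is either not moved, moved only by $r_I$ and $r_I^{-1}$, or moved only by $c_J$ and $c_J^{-1}$.
\end{proof}

Reflections and inverses give the same statement for the other orientations. Thus every elbow has length at most $4$, and $G$ contains every even permutation.

\begin{lemma}\label{lem_double}
Suppose $m,n\geq3$. If $p\neq q$, $p'\neq q'$, and these positions are within distance $D$ of each other in the toroidal grid, then $\|(p\;q)(p'\;q')\|=O(D)$.
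\end{lemma}
\begin{proof}
Identify an edge of the grid with the transposition of its ends. If two edges share an end, their product is trivial or a $3$-cycle inside a $2\times3$ or $3\times2$ rectangle. Elbows generate the alternating group of such a rectangle, so this product has length $O(1)$.

Write $(p\;q)=e_1\cdots e_{d-1}e_de_{d-1}\cdots e_1$ along a shortest path, and do the same for $(p'\;q')$. Between the two words, insert $f_1f_1\cdots f_sf_s$, where $f_1,\dots,f_s$ is a chain of $O(D)$ edges leading from the last edge of the first word to the first edge of the second. The resulting word has even length $O(D)$, and any two consecutive edges share an end. Now group the letters in pairs.
\end{proof}

The next lemma shows that rearranging tiles locally is cheap, even when it is done everywhere.

\begin{lemma}\label{lem_cells}
Fix $L\geq2$. Take some disjoint intervals of $L$ rows and some disjoint intervals of $L$ columns, and call their products \emph{cells}. Any product of even permutations of the individual cells has length
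\[
O_L\bigl(mn/\log\min\{m,n\}\bigr).
\]
\end{lemma}
\begin{proof}
Every even permutation of a cell is a product of $O_L(1)$ elbows inside the cell. Hence it suffices to apply one fixed elbow, in the same relative position, to an arbitrary set $\mathcal S$ of cells. If $\mathcal S$ is the product of $a$ row intervals and $a'$ column intervals, Lemma~\ref{lem_elbow} does this in $2a+2a'$ moves.

In general, let $b=\lceil\frac12\log\min\{m,n\}\rceil$, and divide the row intervals into $O(m/b)$ groups of size at most $b$. Within one group, classify the column intervals by the set of row intervals with which they form a cell of $\mathcal S$. This partitions the relevant part of $\mathcal S$ into at most $2^b$ products, which together cost at most $2b2^b+2n=O(n)$ moves.
\end{proof}

We can now prove the lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
At most $(2m+2n+1)^t$ elements of $G$ have length at most $t$, while $|G|\geq(mn)!/2$. By Stirling's formula, this gives the first and last assertions.

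Now let $m\leq n$ and $m\to\infty$. We may assume $t=\push(m,n)\leq2mn$. Fix an integer $K\geq 3$, and cut the columns into $K$ intervals of nearly equal size. Consider the permutations obtained by applying an even permutation that preserves each of the $K$ resulting strips and then rotating every row by $\lfloor n/2\rfloor$. The logarithm of their number is $(1-o(1))mn\log(mn)$.

Each of these permutations takes every tile a horizontal distance of at least $n/2-n/K-2$. A row move displaces $n$ tiles by one step, so every word representing such a permutation has at least $A$ row moves, where $A=(1/2-1/K-o(1))mn$. The number of words of length at most $t$ with at least $A$ row moves is at most $(t+1)^24^tn^t(m/n)^A$. Therefore
\[
t\log n-A(\log n-\log m)+O(mn)\geq(1-o(1))mn(\log m+\log n).
\]
Dividing by $mn\log n$ gives $t/(mn)\geq(3+\mu)/2-1/K-o(1)$. Finally, let $K\to\infty$.
\end{proof}

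\section{Conveyors and the linear bound}\label{sec_conveyor}

Fix a column $j_0$, which we call the \emph{conveyor}. We think of it as a ring of $m$ \emph{slots} that travel with the column when it is rotated, and we name each slot after the row in which it starts. The move $r_i$ unloads the slot that is currently in row $i$, putting its tile on $(i,j_0+1)$,  and reloads that slot with the tile from $(i,j_0-1)$.

Let $I$ be a set of rows, and assign the slots in $I$ bijectively to the rows in $I$. In a \emph{round}, we rotate the conveyor until it returns to its starting offset. Along the way we apply $r_i$ once for each $i\in I$, at a moment when the slot assigned to $i$ is in row $i$. Each slot in $I$ is then unloaded and reloaded exactly once, and no other slot is touched. We use two kinds of rounds:
\begin{itemize}
\item If the conveyor makes one full forward turn, then every assignment is possible. This takes $m$ column moves.
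\item Suppose $I$ is partitioned into \emph{groups}, each lying within $w$ consecutive rows. If the conveyor moves $w$ steps down, $2w$ steps up and $w$ steps down, then every assignment that preserves the groups is possible. This takes $4w$ column moves, regardless of the number of groups.
\end{itemize}

\begin{lemma}\label{lem_conveyor}
Let $I$ be partitioned into groups as above, and let $1\leq N<n$. Let $\sigma_0,\dots,\sigma_{N-1}$ be permutations of $I$ that preserve the groups. There is a sequence of $N|I|$ row moves and $4wN$ column moves with the following effect:
\begin{enumerate}
\item For $i\in I$ and $0\leq p<N$, the tile at $(i,j_0-p)$ goes to $(\sigma_p(i),j_0-p+N)$.
\item For $i\in I$ and $N<p<n$, the tile at $(i,j_0-p)$ goes to $(i,j_0-p+N)$.
\item Every tile outside the rows of $I$ is fixed.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the tiles that start in column $j_0-p$ and in a row of $I$ \emph{layer $p$}. We perform rounds numbered $0,\dots,N-1$. Inductively, at the start of round $p$, the slots of each group hold the tiles of layer $p$ that started in that group. Assign the slot holding the tile from row $i$ to row $\sigma_p(i)$. The round puts this tile on $(\sigma_p(i),j_0+1)$ and loads layer $p+1$. The remaining $N-1-p$ rounds carry the tile to column $j_0-p+N$. Layers $p>N$ never reach the conveyor, and slots outside $I$ are never unloaded.
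\end{proof}

The lemma says nothing about layer $N$, which finishes on the conveyor. If we run the process all the way around the board, we can compute what happens to the last layer.

\begin{lemma}\label{lem_pass}
Let $\sigma_1,\dots,\sigma_{n-1}$ be permutations of $\Z_m$, and let $\omega$ be any conjugate of $(\sigma_1\cdots\sigma_{n-1})^{-1}$. The vertical permutation that acts as $\omega$ on column $0$ and as $\sigma_p$ on column $-p$ is a product of $2mn$ forward moves.
\end{lemma}
\begin{proof}
Choose $\sigma_0$ with $\omega^{-1}=\sigma_0\sigma_1\cdots\sigma_{n-1}\sigma_0^{-1}$. Take $j_0=0$ and $I=\Z_m$, and perform $n$ rounds as in the proof of Lemma~\ref{lem_conveyor}, using full forward turns. Each round has $2m$ moves. For $1\leq p\leq n-1$, layer $p$ returns to column $-p$, permuted by $\sigma_p$.

In round $p$, slot $s$ is unloaded and reloaded in row $(\sigma_0\sigma_1\cdots\sigma_p)(s)$. In the last round, it therefore receives the tile of layer $0$ that was put into row $(\sigma_0\cdots\sigma_{n-1})(s)$ during round $0$. This tile started in row $\omega^{-1}(s)$.
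\end{proof}

\begin{proposition}\label{prop_vertical}
Every even vertical permutation, and every even horizontal permutation, is a product of at most $6mn$ forward moves.
\end{proposition}
\begin{proof}
By symmetry, we consider the vertical case. One application of Lemma~\ref{lem_pass} produces the desired permutation on every column except column $0$. The permutations in that lemma are even, so what remains is an even permutation of column $0$. By Ore's theorem, it equals $\beta^{-1}\beta'$ for some conjugate permutations $\beta$ and $\beta'$.

Apply Lemma~\ref{lem_pass} with $(\omega,\sigma_1)=(\beta^{-1},\beta)$ and then with $(\omega,\sigma_1)=(\beta',\beta^{-1})$, taking all other $\sigma_p$ to be trivial. The effects on column $-1$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_linear}]
If $\pi\in G$ is odd, then some forward move is odd. At the cost of one move, we may thus assume that $\pi$ is even. By Lemma~\ref{lem_three_steps}, write $\pi=V_1HV_2$, and let $a,b\in\{0,1\}$ be the parities of $V_1,V_2$. Let $\tau$ exchange $(0,0)$ and $(-1,0)$, and let $\rho$ exchange $(0,0)$ and $(0,-1)$. Then
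\[
\pi=(V_1\tau^a)\,(\tau\rho)^a\,(\rho^aH\rho^b)\,(\rho\tau)^b\,(\tau^bV_2).
\]
The first and last factors are even and vertical. The middle factor is horizontal, and it is even because $\pi$ is. The elbows $\tau\rho$ and $\rho\tau$ are $r_0c_0r_0^{n-1}c_0^{m-1}$ and $c_0r_0c_0^{m-1}r_0^{n-1}$ in some order. By Proposition~\ref{prop_vertical}, the total is at most $18mn+2(m+n)+1\leq21mn$.
\end{proof}

\section{Permutations with small support}\label{sec_sparse}

The following result lets us abandon a small fraction of the tiles in the main construction.

\begin{proposition}\label{prop_sparse}
Let $\lambda\geq9$ be an integer, and suppose $m,n\geq\lambda$. If $\pi$ is an even permutation that moves $s\leq mn/10$ positions, then $\|\pi\|=O(mn/\lambda+\lambda s)$.
\end{proposition}

Fix $\theta\in\{0,\dots,8\}$. Call a row or column \emph{reserved} if its index, taken in $\{0,\dots,m-1\}$ or $\{0,\dots,n-1\}$, is congruent to $\theta$ modulo $\lambda$. Let $\Omega_\theta$ be the set of positions that lie on no reserved line. We first show how to move tiles within $\Omega_\theta$ if we do not care what happens on the reserved lines.

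\begin{lemma}\label{lem_place}
If $S\subseteq\Omega_\theta$ and $f:S\to\Omega_\theta$ is injective, then some element of $G$ of length $O(mn/\lambda+\lambda|S|)$ agrees with $f$ on $S$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem_three_steps} to $\Omega_\theta$, and write each of the three factors as a product of two involutions. By symmetry, it is enough to find a word of the stated length that agrees on $\Omega_\theta$ with a given vertical involution having $O(|S|)$ transpositions.

Assign each transposition $(a\;b)$ to a reserved column within distance $\lambda$ of its own column. Use that reserved column as a conveyor, and handle its transpositions in batches of at most $\lfloor m/3\rfloor$. Give each transposition in a batch its own three consecutive slots $z,z',z''$, and let the conveyor make three full turns. During the first and third turns, apply $(a\;z)(z'\;z'')$ when $z$ is in the row of $a$. During the second turn, apply $(b\;z)(z'\;z'')$ when $z$ is in the row of $b$. Each of these operations has length $O(\lambda)$ by Lemma~\ref{lem_double}, and their net effect off the conveyor is $(a\;b)$.

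A reserved column with $t$ transpositions thus costs $O(m+\lambda t)$ moves, and there are at most $2n/\lambda$ reserved columns.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_sparse}]
Write $\pi$ as a product of two involutions supported in the support of $\pi$. If both are odd, split off one transposition from each. The product of these two transpositions has length $O(m+n)=O(mn/\lambda)$ by Lemma~\ref{lem_double}. We may therefore assume that $\pi$ is a product of at most $s/4$ disjoint double transpositions.

A position lies outside $\Omega_\theta$ for at most two values of $\theta$. Hence each double transposition is supported in one of the nine sets $\Omega_\theta$, and we may treat each $\theta$ separately. There are at least $\lfloor m/2\rfloor-\lceil m/\lambda\rceil\geq m/5$ disjoint pairs of consecutive unreserved rows, and similarly for columns. So $\Omega_\theta$ contains at least $mn/25\geq s/4$ disjoint $2\times2$ squares.

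By Lemma~\ref{lem_place}, some $W\in G$ of length $O(mn/\lambda+\lambda s)$ takes the four positions of each double transposition to a square of their own. Apply $W$, perform the double transpositions inside the squares using $O(s)$ moves, and apply $W^{-1}$.
\end{proof}

\section{The sharp upper bound}\label{sec_sharp}

In this section and the next, we fix a multiple $k\geq12$ of $4$ and put
\[
K=k^2,\qquad L=10^6k^{10}.
\]
We assume that $m$ and $n$ are sufficiently large in terms of $k$. Our goal is the bound $\push(m,n)\leq(2+O(1/k))mn$.

We first divide up the board. Let
\[
m_0=\lfloor m/K\rfloor,\quad n_0=\lfloor n/K\rfloor,\quad a_y=\lfloor ym/K\rfloor,\quad b_x=\lfloor xn/K\rfloor.
\]
The \emph{box} $B=(y,x)\in\Z_K^2$ consists of the positions with row in $[a_y,a_{y+1})$ and column in $[b_x,b_{x+1})$. For $0\leq u<\lfloor m_0/L\rfloor$ and $0\leq v<\lfloor n_0/L\rfloor$, the \emph{cell} $(B,u,v)$ is the $L\times L$ square whose top left position is $(a_y+uL,b_x+vL)$. At most $KL(m+n)$ positions lie in no cell.

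The tiles will travel in four \emph{legs}, which are horizontal, vertical, horizontal and vertical, in this order. Each leg consists of $k/2$ \emph{long stages} followed by $2k-1$ \emph{short stages}. Thus there are $k$ long horizontal stages, $k$ long vertical stages, and fewer than $8k$ short stages.

Each stage has $g$ \emph{lanes}. In a short stage, $g=2$ and the lanes are labeled by $\varepsilon\in\{0,1\}$. In a long stage, $g=2k$ and the lanes are labeled by $(\varepsilon,c)\in\{-1,1\}\times\{0,\dots,k-1\}$.

\begin{definition}\label{def_itinerary}
An \emph{itinerary} specifies an initial cell and, for every stage, a lane and the next cell. In a horizontal stage, an itinerary currently at $((y,x),u,v)$, where $0\leq x<K$, must obey the following rules:
\begin{enumerate}
\item In lane $\varepsilon$ of a short stage, it goes to $((y,x+\varepsilon),u,v)$.
\item In lane $(\varepsilon,c)$ of a long stage with $c\neq\lfloor x/k\rfloor$, it goes to $((y,x+\varepsilon k),u,v)$.
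\item In lane $(\varepsilon,c)$ of a long stage with $c=\lfloor x/k\rfloor$, it goes to $((y,x+\varepsilon k),u',v)$ for any $u'$. We call this a \emph{hop}.
\end{enumerate}
The rules in a vertical stage are the same, with the roles of $(x,u)$ and $(y,v)$ exchanged.

A family of itineraries is \emph{admissible} if, for every stage, lane and cell, at most $L(L-2)/g$ itineraries leave that cell by that lane and at most $L(L-2)/g$ itineraries enter it by that lane.
\end{definition}

\begin{proposition}\label{prop_realize}
Suppose some of the tiles are given itineraries that start in their current cells and form an admissible family. Then there is a sequence of
\[
(2+24/k)mn+O_k\bigl(mn/\log\min\{m,n\}\bigr)
\]
moves that takes each of these tiles to the final cell of its itinerary.
\end{proposition}
\begin{proof}
Call the tiles with itineraries \emph{passengers} and the others \emph{fillers}. We show how to carry out a horizontal stage; vertical stages are symmetric.

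Split $\{0,\dots,L-1\}$ into $g$ equal parts, one for each lane. The rows of a lane are the rows $a_y+uL+i$ with $i$ in its part. The \emph{seats} of a lane in a cell are the positions in these rows that are not in the first or last column of the cell. Each lane has $L(L-2)/g$ seats in each cell, in the same relative positions.

We begin the stage by permuting every cell so that each passenger occupies a seat of its lane. Admissibility guarantees that there are enough seats. It also guarantees that every cell contains at least two fillers, so the permutation of each cell can be taken to be even. By Lemma~\ref{lem_cells}, seating costs $O_k(mn/\log\min\{m,n\})$ moves. Note that no seat lies in the first or last column of a box.

\textbf{Case I: the stage is short.} Rotate the rows of lane $1$ to the right by $n_0$. Since $b_{x+1}-b_x\in\{n_0,n_0+1\}$ and seats avoid the first and last columns of their cells, every passenger lands in the required cell. This takes at most $mn/K$ moves.

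\textbf{Case II: the stage is long.} Here we choose the seats of the hopping passengers more carefully. Fix a lane $(\varepsilon,c)$, a box $B=(y,x)$ with $\lfloor x/k\rfloor=c$, and an index $v$. Form a bipartite multigraph with an edge from $u$ to $u'$ for each passenger that leaves $(B,u,v)$ by this lane and hops to the index $u'$. By admissibility, the degrees are at most the number of seats of the lane in a cell. Color the edges properly by these seats, and put each passenger in the seat of its color. Its \emph{new row} is the row of the same seat in the cell $(B,u',v)$. Hopping passengers of one lane that are seated in the same column of the board have distinct new rows.

Let $N=\lfloor n/k\rfloor$, so that $b_{x+k}-b_x\in\{N,N+1\}$ for all $x$. We process the lanes one at a time. For the lane $(1,c)$, apply Lemma~\ref{lem_conveyor} with $j_0=b_{(c+1)k}-1$. We let $I$ be the set of rows of the lane, grouped according to $y$, and we take $w=m_0$.

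The columns $j_0,\dots,j_0-N+1$ lie in the boxes with $\lfloor x/k\rfloor=c$, and they contain all the seats of those boxes. We choose the $\sigma_p$ so that they take the hopping passengers to their new rows. The one uncontrolled column, $j_0-N$, is the first or last column of a box, so it contains no passenger of this lane. Hence every passenger of the lane moves $N$ steps to the right, the hopping ones also move to their new rows, and the other lanes are undisturbed. As in Case I, each passenger lands in the required cell. For the lane $(-1,c)$, use the mirror image of Lemma~\ref{lem_conveyor} with $j_0=b_{ck}$.

Over all lanes, the stage uses at most $mN\leq mn/k$ row moves and at most $2k\cdot4m_0N\leq8mn/K$ column moves.

Apart from seating, the $2k$ long stages cost at most $2mn+16mn/k$ moves, and the short stages cost at most $8mn/k$ moves.
\end{proof}

Some permutations would overload the lanes if we tried to route them directly. The next theorem says that a cheap preliminary shuffle at each end removes this problem.

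\begin{theorem}\label{thm_schedule}
For every permutation $\pi$ of the board, there exist $\Phi,\Psi\in G$ of length at most $2mn/K$, a set $S$ of at least $(1-1/(2K))mn$ positions, and an admissible family of itineraries indexed by $S$, such that the itinerary of $p\in S$ leads from the cell containing $\Phi(p)$ to the cell containing $\Psi(\pi(p))$.
\end{theorem}

We postpone the proof to Section~\ref{sec_schedule}.

\begin{proof}[Proof of Theorem~\ref{thm_sharp} assuming Theorem~\ref{thm_schedule}]
Let $\pi\in G$, and take $\Phi$, $\Psi$, $S$ and the itineraries from Theorem~\ref{thm_schedule}. Apply $\Phi$, followed by the moves from Proposition~\ref{prop_realize}. The tile that started at $p\in S$ is now in the cell containing $\Psi(\pi(p))$. An even permutation of each cell takes all but at most two of these tiles per cell to exactly the position $\Psi(\pi(p))$. Perform these permutations using Lemma~\ref{lem_cells}, and then apply $\Psi^{-1}$.

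The resulting element $W\in G$ has length $(2+O(1/k))mn$, and it agrees with $\pi$ outside a set of at most $mn/(2K)+2mn/L^2$ positions. If $W^{-1}\pi$ is odd, append an odd move to $W$; this affects at most $\max\{m,n\}$ further tiles. Now $W^{-1}\pi$ is even and moves at most $mn/K$ positions. By Proposition~\ref{prop_sparse} with $\lambda=k$, its length is $O(mn/k)$.

Thus $\|\pi\|\leq(2+O(1/k))mn$ whenever $m$ and $n$ are large in terms of $k$. Letting $k\to\infty$ finishes the proof.
\end{proof}

\section{The proof of Theorem~\ref{thm_schedule}}\label{sec_schedule}

We choose everything at random and then discard the itineraries that exceed the capacities. Write $z_+=\max\{z,0\}$. If $Z$ is a sum of independent random variables with values in $[0,M]$ and $\E Z\leq\nu$, then $\operatorname{Var}Z\leq M\nu$, and hence
\begin{equation}\label{eq_excess}
\E(Z-\nu)_+\leq\sqrt{M\nu}.
\end{equation}

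A \emph{random shear} first rotates each row to the right by a uniform element of $\{0,\dots,n_0-1\}$ and then rotates each column down by a uniform element of $\{0,\dots,m_0-1\}$, with all choices independent. Its length is at most $2mn/K$. Let $\Phi$ and $\Psi$ be independent random shears.

Call a position $p$ \emph{regular} if both $\Phi(p)$ and $\Psi(\pi(p))$ lie in cells. In this case, denote these cells by $(B^0_p,u^0_p,v^0_p)$ and $(B^1_p,u^1_p,v^1_p)$, respectively. At most $2KL(m+n)$ positions are not regular.

Partway through its journey, a tile will have some coordinates inherited from its first cell and some from its last. We show that all such mixtures are evenly spread.

\begin{lemma}\label{lem_spread}
Fix $\alpha,\beta,\gamma\in\{0,1\}$ and a cell $(B,u,v)$. Let $Y=Y_{\alpha\beta\gamma}(B,u,v)$ be the number of regular $p$ with $(B^\alpha_p,u^\beta_p,v^\gamma_p)=(B,u,v)$. Then
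\[
\E Y\leq L^2\qquad\text{and}\qquad\E(Y-L^2)_+\leq2\sqrt{KL^3}.
\]
\end{lemma}
\begin{proof}
By symmetry, we may assume $\alpha=0$. Condition on $\Phi$.

Let $I_u$ be the set of rows that meet cells with index $u$, and let $J_v$ be the set of columns that meet cells with index $v$. The set $I_u$ is a union of $K$ intervals of length $L$ whose first elements are at least $m_0$ apart. So any $m_0$ consecutive rows contain at most $L$ rows of $I_u$. Similarly, any $n_0$ consecutive columns contain at most $L$ columns of $J_v$. For a set $T$ of positions, this has two consequences:
\begin{enumerate}
\item[(a)] The number of $p\in T$ such that $\Psi(\pi(p))$ has its column in $J_v$ depends only on the row rotations of $\Psi$. It is a sum of independent variables in $[0,KL]$, one for each row, and its mean is at most $|T|L/n_0$.
\item[(b)] Given the row rotations of $\Psi$, the number of $p\in T$ such that $\Psi(\pi(p))$ has its row in $I_u$ is a sum of independent variables in $[0,KL]$, one for each column. Its mean is at most $|T|L/m_0$. Here $T$ may depend on the row rotations.
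\end{enumerate}

If $(\beta,\gamma)=(0,0)$, then $Y\leq L^2$ always.

If $(\beta,\gamma)=(0,1)$, let $T$ consist of those $p$ for which $\Phi(p)$ lies in a cell of $B$ with index $u$. Then $|T|\leq n_0L$, and we are done by (a) and \eqref{eq_excess}. The case $(\beta,\gamma)=(1,0)$ follows in the same way from (b).

If $(\beta,\gamma)=(1,1)$, let $T$ consist of those $p$ for which $\Phi(p)$ lies in any cell of $B$, so that $|T|\leq m_0n_0$. Let $T'\subseteq T$ be the subset counted in (a). Then $\E|T'|\leq m_0L$ and $\E(|T'|-m_0L)_+\leq L\sqrt{Km_0}$. Applying (b) to $T'$ gives $\E Y\leq L^2$. Together with \eqref{eq_excess} and Jensen's inequality, it also gives
\[
\E(Y-L^2)_+\leq\E\left(Y-\frac{L|T'|}{m_0}\right)_++\frac{L}{m_0}\,\E(|T'|-m_0L)_+\leq\sqrt{KL^3}+L^2\sqrt{\frac{K}{m_0}}.
\]
This is at most $2\sqrt{KL^3}$ because $m_0\geq L$.
\end{proof}

Next, we describe how to achieve a given displacement $d\in\Z_K$ of the box index in one leg. Write $d=2kq+e$ with $q\in\Z_{k/2}$ and $0\leq e\leq2k-1$. Choose an integer $s\in[-k/2,k/2]$ with $s\equiv2q\pmod k$, deciding between $k/2$ and $-k/2$ by a fair coin if both are possible. Both $s$ and $k/2$ are even, so $s$ is a sum of $k/2$ signs.

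Choose the values of $\varepsilon$ for the long stages uniformly among the sign sequences with sum $s$. Choose those for the short stages uniformly among the $0$--$1$ sequences of length $2k-1$ with sum $e$. The total displacement is $ks+e\equiv d\pmod K$. If $d$ is uniform, then the law of $s$ is symmetric about $0$ and the law of $e$ is symmetric about $(2k-1)/2$. In that case, each individual $\varepsilon$ takes each of its two values with probability $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm_schedule}]
Given $\Phi$ and $\Psi$, construct an itinerary for each regular $p$, independently for different $p$, as follows:
\begin{enumerate}
\item Choose a uniformly random box. Use the procedure above to go from $B^0_p$ to this box in the first two legs, and from this box to $B^1_p$ in the last two legs. Both displacement vectors are uniform in $\Z_K^2$.
\item Independently, choose one of the $k$ long horizontal stages and one of the $k$ long vertical stages uniformly at random. In these two stages, hop to the indices $u^1_p$ and $v^1_p$, respectively. This determines the lane index $c$ in those stages.
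\item In every other long stage, choose $c$ uniformly among the $k-1$ values that do not give a hop.
\end{enumerate}
This itinerary leads from $(B^0_p,u^0_p,v^0_p)$ to $(B^1_p,u^1_p,v^1_p)$.

Fix one of the constraints in Definition~\ref{def_itinerary}; that is, fix a stage, a lane, a cell $(B,u,v)$, and a choice of leaving or entering. Let $X$ be the number of itineraries counted by this constraint. Put $\alpha=0$ if the stage is in one of the first two legs, and $\alpha=1$ otherwise.

At the relevant moment, the itinerary of $p$ is in the cell $(B^\alpha_p+D,u^\beta_p,v^\gamma_p)$. Here $D$ is the displacement made so far if $\alpha=0$, and it is the negative of the remaining displacement if $\alpha=1$. The bits $\beta$ and $\gamma$ record which hops have taken place.

The joint law of $D$ and the value of $\varepsilon$ in this stage does not depend on $p$, $\Phi$ or $\Psi$, and $\varepsilon$ has the required value with probability $1/2$. The hop stages are independent of $(D,\varepsilon)$. In a long stage, given the box and $\varepsilon$, every value of $c$ has probability $1/k$: the hopping value has probability $1/k$, and each other value has probability $(1-1/k)/(k-1)$. Summing over $p$, we obtain
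\[
M:=\E[X\mid\Phi,\Psi]=\frac1g\sum_{B',\beta,\gamma}w(B',\beta,\gamma)\,Y_{\alpha\beta\gamma}(B',u,v),
\]
where $w$ is a probability distribution that depends only on the constraint.

By Lemma~\ref{lem_spread} and convexity, $\E M\leq L^2$ and $\E(M-L^2/g)_+\leq2\sqrt{KL^3}$. Given $\Phi$ and $\Psi$, the variable $X$ is a sum of independent indicators. Hence \eqref{eq_excess} gives $\E(X-M)_+\leq\E\sqrt M\leq L$. It follows that
\[
\E\left(X-\frac{L(L-2)}{g}\right)_+\leq L+2\sqrt{KL^3}+2L\leq5kL^{3/2}.
\]

For every violated constraint, discard as many of the itineraries it counts as are needed to meet it. The remaining family is admissible. There are at most $10k$ stages, at most $2k$ lanes per stage, and at most $mn/L^2$ cells, so there are at most $40k^2mn/L^2$ constraints. The expected number of discarded itineraries is therefore at most
\[
\frac{200k^3mn}{\sqrt L}=\frac{mn}{5K}.
\]
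Fix an outcome in which at most this many are discarded, and let $S$ be the set of regular positions whose itineraries remain. For large $m$ and $n$, the number of positions outside $S$ is at most $mn/(5K)+2KL(m+n)\leq mn/(2K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Part (1) follows from Theorems~\ref{thm_lower} and~\ref{thm_linear}. Parts (2) and (3) follow from Theorems~\ref{thm_lower} and~\ref{thm_sharp}.
\end{proof}

\section{Concluding remarks and future directions}\label{sec_conclusion}

The two bounds in part (2) of Theorem~\ref{thm_main} meet only when $\mu\to1$. If $m$ is much smaller than $n$, a row move carries less information than a column move. An optimal solution should then use row moves only as much as horizontal transport requires, whereas our construction uses equally many moves of both kinds.

\begin{question}
Suppose $m\leq n$ and $m\to\infty$. Is it true that
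\[
\push(m,n)=\left(\frac32+\frac{\log m}{2\log n}+o(1)\right)mn?
\]
\end{question}

Theorem~\ref{thm_linear} uses only forward moves, but the proof of Theorem~\ref{thm_sharp} uses inverse moves both in the local gadget and in the lanes. For forward moves on a square board, our results leave the leading constant between $2$ and $18$.

\begin{question}
Is every solvable position of the $n\times n$ puzzle solvable with $(2+o(1))n^2$ forward moves?
\end{question}

\end{document}
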